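# Madness and the Prime Ideal Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the Boolean prime ideal theorem, even together with dependent choice, does not imply that there is an infinite mad family on $\omega$. The proof uses no large cardinals.

## Introduction

Mad families and ultrafilters are two standard products of Zorn's lemma, and much recent work compares the amounts of choice that such objects require (see [LZ] for a systematic treatment). Here we compare mad families with the full ultrafilter lemma. The statements involved are these:

**Definition 1:** a. A *mad family* is an infinite $\mathcal A\subseteq[\omega]^\omega$ whose members have pairwise finite intersections, such that every infinite subset of $\omega$ has infinite intersection with some member of $\mathcal A$.

b. $BPI$ says that every Boolean algebra has a prime ideal. Equivalently, every filter on every set extends to an ultrafilter.

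c. $DC$ is the axiom of dependent choice.

Mathias [Ma] obtained a model of $ZF+DC$ without mad families from a Mahlo cardinal. Törnquist [To] showed that Solovay's model has none, and Horowitz and Shelah [HwSh1] removed the large cardinal. One may then ask how much choice such a model can satisfy. Answering a question of Neeman and Norwood [NN], Horowitz and Shelah [HwSh2] showed that it can contain a non-meager filter. Starting from an inaccessible cardinal, Larson and Zapletal [LZ] showed that it can contain a nonprincipal ultrafilter on $\omega$.

The natural end of this line of results is $BPI$. To our knowledge it was not known whether $BPI$ implies the existence of a mad family, with or without $DC$. Note that the route through the Ramsey property ([ST], [HLZ]) is closed, since that property fails under $BPI$. Theorem 17 answers the question:

**Main result:** If $ZF$ is consistent, then so is $ZF+DC+BPI+$"there are no mad families".

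In particular, no inaccessible is needed to have an ultrafilter on $\omega$ and no mad families. Given an inaccessible, we can also arrange that $\omega_1$ does not embed into the reals.

The argument against madness, in Claim 16, is that of Horowitz and Shelah in [HwSh3, Claim 9]. A Mathias generic is used to produce a name for a member of the family. The possible elements of that name form a set in a fixed ultrafilter, below every condition. Two copies of the name can therefore be made to share elements arbitrarily far out while remaining distinct.

Our task is to build a model of $DC+BPI$ that contains enough independent copies of every name. As in Pincus' model of $DC+BPI$ [Pi], we obtain $DC$ from generic objects that enumerate earlier ones. Here each of them enumerates only part of the earlier ones, and a finite condition can fix the overlap of two such parts. Claim 11 is a version of the continuity lemma of Halpern and Lévy [HLe]. We prove $BPI$ directly, using iterated ultrafilter limits and an induction on dimension in place of the Halpern–Läuchli theorem [HLa]. The idea of replacing the Lévy collapse by a ccc iteration of Mathias forcings goes back to [HwSh1].

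The proof assumes only standard facts about forcing and ordinal definability, as in [Je].

## Proof of the main result

**Hypothesis 2:** $V=L$ and $\kappa$ is a regular uncountable cardinal. (For the main result, $\kappa=\aleph_1$ will do.) Let $I=\kappa\times\omega$. The *level* of an index $i=(\alpha,n)\in I$ is $\ell(i)=\alpha$. In forcing, $p\le q$ means that $q$ is stronger.

We first force the pattern according to which the generic objects will enumerate one another.

**Definition 3:** A. A finite subset $E$ of a partial order $(P,\preceq)$ is *strong* in $P$ if for every $y\in P$, the set $\{x\in E:y\preceq x\}$ is empty or has a least element.

B. A *frame* is a triple $p=(I_p,\preceq_p,e_p)$ such that:

a. $I_p\subseteq I$ is finite, $\preceq_p$ is a partial order on $I_p$, and $i\prec_p j$ implies $\ell(i)<\ell(j)$.

b. $e_p$ is a finite partial function on $I_p\times\omega$, and each value $e_p(i,k)$ is either $0$ or an index $\prec_p i$.

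C. $\mathbb P_0$ is the set of frames. We let $p\le q$ iff $(I_p,\preceq_p)$ is a suborder of $(I_q,\preceq_q)$ which is strong in it, and $e_p\subseteq e_q$.

D. If $J\subseteq I_p$ is downward closed, then $p\restriction J$ is the frame induced on $J$.

**Observation 4:** a. If $E$ is strong in $F$ and $F$ is strong in $P$, then $E$ is strong in $P$. Hence $\le$ is transitive.

b. Singletons are strong, and so are downward closed subsets of strong sets.

**Proof:** a. Suppose $y$ has an upper bound in $E$, and let $y'$ be its least upper bound in $F$. Then $y$ and $y'$ have the same upper bounds in $E$.

b. A downward closed subset of a finite order is clearly strong in it. Now use (a). $\square$

**Claim 5:** Let $q,r$ be frames such that $J=I_q\cap I_r$ is downward closed in $q$ and $q\restriction J\le r$. Let $B=I_q\setminus J$.

a. There is a frame $r'\ge q,r$ with domain $I_r\cup B$ such that:

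1. For $x\in I_r$ and $b\in B$, we have $b\not\preceq_{r'} x$, and $x\preceq_{r'} b$ iff $x\preceq_r j\preceq_q b$ for some $j\in J$.
2. If $F\supseteq J$ is strong in $r$, then $F\cup B$ is strong in $r'$.

b. Suppose $i\in I_r$ is above every member of $J$, and $\ell(i)$ exceeds all levels occurring in $q$. Then there is a frame $r''\ge q,r$ in which every member of $I_q$ is below $i$.

**Proof:** a. Combine the two orders as prescribed in (1), and let $e_{r'}=e_q\cup e_r$. As $J$ is downward closed in $q$, this is a frame that induces the given orders on $I_q$ and $I_r$. The set $I_r$ is downward closed in it, so $r\le r'$.

For (2), it is enough to consider $y\in I_r$ having an upper bound in $F\cup B$. Each upper bound $b\in B$ of $y$ satisfies $y\preceq j\preceq b$ for some $j\in J\subseteq F$. So $y$ has a least upper bound in $F$, and it lies below every such $b$. Taking $F=J$ gives $q\le r'$.

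b. In $r'$, put the members of $B$ below $i$ and below everything above $i$. The assumptions on $i$ make this a frame. Each member of $B$ now has $i$ as its least upper bound in $I_r$, and no element has gained an upper bound in $I_q$. $\square$

**Observation 6:** a. $\mathbb P_0$ is $\kappa$-c.c.

b. A generic $G_0\subseteq\mathbb P_0$ yields a partial order $\preceq$ on $I$ and a total function $e$ on $I\times\omega$. For $p\in G_0$, the set $I_p$ is strong in $I$. For every $i$, the sequence $(e(i,k):k<\omega)$ lists $\{0\}\cup\{j:j\prec i\}$, and $i$ has predecessors of every level below $\ell(i)$.

**Proof:** a. Let $(p_\alpha:\alpha<\kappa)$ be given. By Fodor's lemma, the restriction of $p_\alpha$ to the levels below $\alpha$ is constant on a stationary set. Choose $\alpha<\beta$ in that set such that all levels in $p_\alpha$ are below $\beta$. Then $p_\alpha$ and $p_\beta$ are compatible by Claim 5(a).

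b. These are immediate density arguments. The last one uses Claim 5(b) with $J=\emptyset$. $\square$

For a family $D$ that is an ultrafilter on $\omega$ in some inner model, $\mathbb M(D)$ denotes Mathias forcing relative to $D$. Its conditions are the pairs $(s,Y)\in[\omega]^{<\omega}\times D$, and $(s,Y)\le(t,Z)$ iff $t$ end-extends $s$, $Z\subseteq Y$ and $t\setminus s\subseteq Y$. This forcing is $\sigma$-centered. Its generic real is almost contained in every member of $D$.

**Definition 7:** A. In $V[G_0]$ we define a finite support iteration of length $\kappa$, together with sets $a_i$ for $i\in I$. Put $a_0=0$. At stage $\alpha$, the sets $a_j$ with $\ell(j)<\alpha$ are already defined. We force with the finite support product, over all $i$ of level $\alpha$, of the forcings $\mathbb M(D_{a_{e(i,0)}})$, where $D_x$ is defined in (B). If $m_i$ is the real added by the $i$th factor, let
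$$a_i=\big(\alpha,\ (a_{e(i,k)}:k<\omega),\ m_i\big).$$

B. Let $x$ be $0$ or one of the $a_j$. By Observation 6(b), the transitive closure of $\{x\}$ has an enumeration of length at most $\omega$ which is definable from $x$ in $L(x)$. So $L(x)=L[r]$ for some real $r$. It satisfies $ZFC+CH$ and has a wellordering uniformly definable from $x$. Let $D_x$ be the first Ramsey ultrafilter of $L(x)$.

C. $\mathbb P$ is $\mathbb P_0$ followed by this iteration, and $G\subseteq\mathbb P$ is generic. As $\mathbb P$ is $\kappa$-c.c., $\kappa$ is regular in $V[G]$.

D. Let $S=\{a_i:i\in I\}$. Its members are called *points*. The three components of a point $a$ are written $\ell(a)$, $(a(k):k<\omega)$ and $m_a$. The reals $m_i$ are pairwise distinct, so we can transfer $\preceq$ to $S$. For points $x$ and $a$ we then have $x\prec a$ iff $x=a(k)$ for some $k$. Let $S_\gamma$ be the set of points of level below $\gamma$, and let ${\downarrow}X$ be the downward closure of $X$ in $S$.

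E. For a finite sequence $\bar c$ of points, $OD(\bar c)$ is the class of sets definable in $V[G]$ from $S$, $\bar c$ and ordinals. The word "first" refers to its canonical wellordering, which is uniform in $\bar c$. Note that ${\downarrow}\bar c\subseteq OD(\bar c)$.

F. $N$ is the class of sets $x$ such that every member of the transitive closure of $\{x\}$ lies in $OD(\bar c)$ for some $\bar c$. This is a model of $ZF$ containing $S$.

From now on we argue in $V[G]$, where the axiom of choice holds. Formulas may contain $S$ and ordinals as parameters without mention.

**Definition 8:** A. For $x\in S\cup\{0\}$, let $Y_0(x)=\omega$. Let $Y_{1+\xi}(x)$ be the $\xi$th member of $D_x$ in the wellordering of $L(x)$, or $\omega$ if there is no such member. By $CH$ in $L(x)$, we have $D_x=\{Y_\xi(x):\xi<\kappa^+\}$.

B. A *promise* is a pair $(s,\xi)\in[\omega]^{<\omega}\times\kappa^+$. A point $a$ *keeps* it if $s$ is an initial segment of $m_a$ and $m_a\setminus s\subseteq Y_\xi(a(0))$.

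C. A *diagram* $d$ is a frame $(I_d,\preceq_d,e_d)$ together with a promise $(s_i,\xi_i)$ for each $i\in I_d$. We view $d$ as the condition of $\mathbb P$ whose $i$th Mathias coordinate is the name for $(s_i,Y_{\xi_i}(a_i(0)))$. Diagrams, like frames, can be restricted to downward closed sets.

D. A map $f:I_d\to S$ *realizes* $d$ if:

a. $f$ preserves levels and is an order isomorphism onto a strong subset of $S$.

b. $f(i)(k)=f(e_d(i,k))$ whenever $e_d(i,k)$ is defined, where $f(0)=0$.

c. $f(i)$ keeps $(s_i,\xi_i)$ for each $i\in I_d$.

**Observation 9:** a. The diagrams are dense in $\mathbb P$.

b. A diagram belongs to $G$ iff it is realized by $i\mapsto a_i$.

c. Every finite subset of $S$ is contained in a strong set.

**Proof:** a. Work in $V[G_0]$. By induction on the largest level of its support, a condition of the iteration can be strengthened to one given by finitely many promises: decide the top stage, and apply the induction hypothesis below it. Now extend the frame so that it decides these promises and contains their indices. Give the remaining indices the promise $(\emptyset,0)$.

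b. A frame that agrees with $\preceq$ and $e$, and has strong domain, is extended by every sufficiently strong member of $G_0$. A Mathias condition belongs to the generic filter iff the generic real keeps the corresponding promise.

c. This follows from Observation 6(b). $\square$

**Claim 10:** Let $d$ be a diagram, let $J\subseteq I_d$ be downward closed, and let $f$ realize $d\restriction J$.

a. Let $F\supseteq f[J]$ be strong in $S$. Then $f$ extends to a realization $g$ of $d$ such that, for $B=g[I_d\setminus J]$:

1. $F\cup B$ is strong.
2. For $x\in F$ and $b\in B$, we have $b\not\preceq x$, and $x\preceq b$ iff $x\preceq y\preceq b$ for some $y\in f[J]$.

b. Suppose the point $a$ is above every member of $f[J]$, and $\ell(a)$ exceeds all levels occurring in $d$. Then $f$ extends to a realization of $d$ whose range lies below $a$.

**Proof:** After renaming indices, $f(j)=a_j$ for $j\in J$, so $d\restriction J\in G$. Choose a diagram $d_0\in G$ that extends $d\restriction J$ and contains the indices of $F$, or of $a$ in case (b).

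Let $d_1\ge d_0$ be any diagram. Rename the indices in $I_d\setminus J$, preserving their levels, so that they avoid $I_{d_1}$. Amalgamate the frames of $d$ and $d_1$ by the corresponding part of Claim 5. Use the promises of $d_1$ on $I_{d_1}$ and those of $d$ on the new indices. The resulting diagram extends $d_1$, and it forces that the points with the new indices extend $f$ as required. Such conditions are thus dense above $d_0$, so one of them is in $G$. $\square$

Adding a single new index, we get two consequences. Every finite set of points has upper bounds of every level above the levels of its members, so every member of $N$ is in $OD(c)$ for a single point $c$. Also, for every point $c$ there is a point $b$ with $b(0)=c$.

For a tuple $\bar i$ from $I_d$, write $d\Vdash^*\varphi(\bar i)$ if $d$ is the restriction, to a downward closed set, of a diagram that forces $\varphi(\dot a_{\bar i})$. For each formula, this relation is defined in $V$.

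**Claim 11:** a. If $d\Vdash^*\varphi(\bar i)$ and $f$ realizes $d$, then $\varphi(f(\bar i))$ holds.

b. If $\varphi(\bar a)$ holds, then there are $d$, $\bar i$ and a realization $f$ of $d$ such that $d\Vdash^*\varphi(\bar i)$, $f(\bar i)=\bar a$ and $\operatorname{ran}f\subseteq{\downarrow}\bar a$.

**Proof:** a. By Claim 10(a) we may assume that $d$ itself forces $\varphi(\dot a_{\bar i})$. Let $\pi$ be a level-preserving permutation of $I$, moving only finitely many indices, such that $a_{\pi(i)}=f(i)$ for $i\in I_d$. Relabel the generic objects by
$$i\preceq' j\iff \pi(i)\preceq\pi(j),\qquad e'(i,k)=\pi^{-1}(e(\pi(i),k)),\qquad m'_i=m_{\pi(i)},$$
where $\pi^{-1}(0)=0$. This relabelling is an automorphism of $\mathbb P_0$, and at each stage of the iteration it only permutes the factors of the product. So it gives a generic $G'$ with $V[G']=V[G]$ and $a'_i=a_{\pi(i)}$. In particular, $S$ is unchanged. By Observation 9(b), $d\in G'$, and the conclusion follows.

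b. Write $\bar a=a_{\bar i}$. Take a diagram in $G$ that contains $\bar i$ and forces $\varphi(\dot a_{\bar i})$, and restrict it to the downward closure of $\bar i$. By Observation 4(b), the restriction is realized by $i\mapsto a_i$. $\square$

**Claim 12:** Every $OD(c)$ subset of $\omega$ belongs to $L(c)$.

**Proof:** Let $X=\{n:\varphi(n,c)\}$. Let $W\in L$ be the set of pairs $(n,d)$ such that $d$ has a largest index $i$ and $d\Vdash^*\varphi(n,i)$. By Claim 11,
$$n\in X\iff\text{for some }(n,d)\in W\text{, some realization of }d\text{ sends the largest index to }c.$$
Whether a map into ${\downarrow}c$ is a realization depends only on the points below $c$ and on the models $L(x)$ for $x\prec c$ or $x=0$. So the right side can be evaluated in $L(c)$. $\square$

**Claim 13:** $N\models DC$.

**Proof:** Let $R\in N$ be a relation on $Z\in N$ such that every element has an $R$-successor, and let $z_0\in Z$. Choose $c$ with $Z,R,z_0\in OD(c)$. For finite sequences $\bar x$ of points, define $z(\bar x)$ recursively. Let $z(\emptyset)=z_0$, and let $z(\bar x^\frown y)$ be the first $R$-successor of $z(\bar x)$ in $OD(y)$, if there is one. The sequences on which $z$ is defined form a tree $T\in OD(c)$ with no terminal nodes.

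Since $\kappa$ is regular and $|S_\gamma|<\kappa$ for $\gamma<\kappa$, there is $\delta\in(\ell(c),\kappa)$ such that $T\cap S_\delta^{<\omega}$ has no terminal nodes. Let $a\succ c$ have level $\delta$.

Suppose $\bar x\in T$ consists of points $\prec a$. Choose $y\in S_\delta$ with $\bar x^\frown y\in T$. Apply Claim 11(b) to this statement about $c,\bar x,y$, obtaining $d$ and $f$. All levels in $d$ are below $\delta$. Let $J=f^{-1}[{\downarrow}(c,\bar x)]$. By Claim 10(b), $f\restriction J$ extends to a realization of $d$ whose range lies below $a$. By Claim 11(a), there is $y'\prec a$ with $\bar x^\frown y'\in T$.

We can therefore build a branch of $T$ by always taking the point $a(k)$ with the least suitable $k$. This gives an $R$-chain starting at $z_0$ that is in $OD(a)$, and hence in $N$. $\square$

The next claim will give $BPI$. The space $2^X$ carries the product topology and is computed in $V[G]$, so it is compact.

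**Claim 14:** Let $X\subseteq N$ be in $OD(\bar c)$. Then every nonempty closed $OD(\bar c)$ set $K\subseteq 2^X$ has an element in $OD(\bar c)$.

**Proof:** Let $\mathcal C_{\gamma,n}(\bar c)$ be the class of sets that are ordinal definable from $S$, $\bar c$, finitely many points of level below $\gamma$, and at most $n$ points of level $\gamma$. Consider the statement

$(*)_{\gamma,n}$: for every $\bar c$ and every $OD(\bar c)$ set $X\subseteq\mathcal C_{\gamma,n}(\bar c)$, every nonempty closed $OD(\bar c)$ subset of $2^X$ has an element in $OD(\bar c)$.

We prove this by induction on $(\gamma,n)$, in the lexicographic order, up to $(\kappa,0)$. The last case implies the claim. It is important that the points in $\bar c$ may have any levels.

*Subclaim 1:* $(*)_{\gamma,0}$ follows from the earlier cases.

*Proof:* Write $X=\bigcup_{\iota<\delta}X_\iota$ as follows.

- If $\gamma=0$, then $X\subseteq OD(\bar c)$, and the $X_\iota$ are its singletons in their canonical order.
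- If $\gamma=\beta+1$, use the sets $X\cap\mathcal C_{\beta,n}(\bar c)$ for $n<\omega$.
- If $\gamma$ is a limit, use the sets $X\cap\mathcal C_{\beta,0}(\bar c)$ for $\beta<\gamma$.

In each case the sequence is in $OD(\bar c)$, and the conclusion holds for every $X_\iota$.

Let $K_0=K$. Given a nonempty closed $OD(\bar c)$ set $K_\iota$, its projection to $2^{X_\iota}$ is again nonempty, closed and $OD(\bar c)$. Let $u_\iota$ be the first $OD(\bar c)$ element of the projection, and put $K_{\iota+1}=\{v\in K_\iota:u_\iota\subseteq v\}$. At limits take intersections, which are nonempty by compactness. The recursion is definable from $\bar c$, $S$ and ordinals, and $K_\delta$ is a singleton. This proves the subclaim.

Now fix $\gamma<\kappa$, $n\ge1$ and $\bar c$, and assume $(*)_{\gamma,0}$ and $(*)_{\gamma,n-1}$. Let $S^*$ be the set of points of level $\gamma$ outside ${\downarrow}\bar c$. It is nonempty by Claim 10(a). Order it by the lexicographic order $\lhd$ of the reals $m_a$.

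We may assume that
$$X=\Lambda\times(S^*)^n,\qquad\text{where }\Lambda=\eta\times S_\gamma^{<\omega}\text{ for some ordinal }\eta.$$
Indeed, let $\sigma(\xi,\bar x,\bar a)$ be the $\xi$th element of $OD(\bar c,\bar x,\bar a)$. The points of level $\gamma$ outside $S^*$ are in $OD(\bar c)$, so for large $\eta$ the image $X'$ of $\Lambda\times(S^*)^n$ under $\sigma$ contains the original $X$. We can then replace $K$ by $\{v\circ\sigma:v\in2^{X'},\ v\restriction X\in K\}$.

We shall approximate points of level $\gamma$ by objects from lower levels. A *node* is a triple $t=(u,s,\xi)$, where $u$ is a nonempty finite sequence from $S_\gamma\cup\{0\}$ and $(s,\xi)$ is a promise. The points occurring in $u$ are the *entries* of $t$. Let $\mathcal T$ be the set of nodes, and note that $\mathcal T\subseteq\mathcal C_{\gamma,0}(\bar c)$.

A point $a$ *satisfies* $t$ if $u$ is an initial segment of $(a(k):k<\omega)$ and $a$ keeps $(s,\xi)$. A node $(u',s',\xi')$ *refines* $t$ if $u'$ extends $u$ and $(s',Y_{\xi'}(u(0)))$ is stronger than $(s,Y_\xi(u(0)))$ in $\mathbb M(D_{u(0)})$. A point that satisfies a refinement of $t$ also satisfies $t$. The set $\mathcal T_a$ of nodes satisfied by $a$ is directed under refinement.

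Let $Z\subseteq\mathcal T$ be finite, and let $E$ be a strong set containing $\bar c$ and all entries of members of $Z$. Call an injection $h:Z\to S^*$ *free over $E$* if:

1. $h(t)$ satisfies $t$ for every $t\in Z$.
2. $E\cup h[Z]$ is strong.
3. For $x\in E$ and $t\in Z$, we have $h(t)\not\preceq x$, and $x\preceq h(t)$ iff $x$ is $\preceq$ some entry of $t$.

Such an $h$ always exists. Start from the diagram that describes only the order and the levels of $E$. For each $t\in Z$, add a new index of level $\gamma$ with the data prescribed by (1) and (3). Then apply Claim 10(a).

*Subclaim 2:* Suppose $\varphi(\bar c,\bar x,b_1,\dots,b_m)$ holds, where $\bar x$ is from $S_\gamma$ and $b_1,\dots,b_m\in S^*$ are distinct. Then there are a finite $E_0\subseteq S$ and nodes $t_j^0\in\mathcal T_{b_j}$ with the following property. If each $t_j\in\mathcal T_{b_j}$ refines $t^0_j$, and $h$ is defined at $t_1,\dots,t_m$ and is free over some $E\supseteq E_0$, then $\varphi(\bar c,\bar x,h(t_1),\dots,h(t_m))$ holds.

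*Proof:* Take $d$ and $f$ from Claim 11(b). Since $\operatorname{ran}f\subseteq{\downarrow}(\bar c,\bar x,\bar b)$, each $b_j$ is maximal in $\operatorname{ran}f$. Let $E_0=\operatorname{ran}f\setminus\{b_1,\dots,b_m\}$. Choose the nodes $t_j^0\in\mathcal T_{b_j}$ so fine that:

- Every member of $E_0$ below $b_j$ is an entry of $t_j^0$.
- Any point satisfying $t_j^0$ has the values $b_j(k)$ prescribed by $d$, and keeps the promise that $d$ prescribes for $b_j$.
- Among the finite sets $s$ in these $m$ nodes, none is an initial segment of another.

Let $t_j$, $E$ and $h$ be as in the statement, and put $b'_j=h(t_j)$. The $t_j$ are distinct, so the $b'_j$ are distinct. By (3),
$$z\preceq b_j'\ \Rightarrow\ z\preceq b_j\quad(z\in E),\qquad\qquad z\preceq b_j'\iff z\preceq b_j\quad(z\in E_0).$$
Let $g$ be obtained from $f$ by replacing each value $b_j$ with $b_j'$. By Claim 11(a), it suffices to show that $g$ realizes $d$. All the requirements are now clear, except that $E_0\cup\bar b'$ is strong.

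The set $E\cup\bar b'$ is strong by (2), (3) and Observation 4(b). So by Observation 4(a), we only need to consider $z\in E$ having an upper bound in $E_0\cup\bar b'$. Such a $z$ has an upper bound in $E_0\cup\bar b=\operatorname{ran}f$, and hence a least one, $z'$.

If $z'\in E_0$, then $z\preceq b'_j$ implies $z'\preceq b_j$, and hence $z'\preceq b'_j$. So $z'$ is also the least upper bound of $z$ in $E_0\cup\bar b'$. If $z'=b_j$, then $b_j$ is the only upper bound of $z$ in $\operatorname{ran}f$, so $b'_j$ is the only one in $E_0\cup\bar b'$. This proves the subclaim.

Next we transfer $K$ to the nodes. For finite sets $Z\subseteq\mathcal T$ and $E_0\subseteq S$, let $K_{Z,E_0}$ consist of those $w\in2^{\Lambda\times\mathcal T^n}$ for which there are $v\in K$ and a map $h$, defined at least on $Z$ and free over some $E\supseteq E_0$, such that
$$w(\lambda,t_1,\dots,t_n)=v(\lambda,h(t_1),\dots,h(t_n))\qquad(\lambda\in\Lambda,\ t_1,\dots,t_n\in Z).$$
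These sets are nonempty, and they decrease as $Z$ and $E_0$ grow. So the intersection $K^*$ of their closures is nonempty, closed and $OD(\bar c)$. By $(*)_{\gamma,0}$, fix $w\in K^*\cap OD(\bar c)$.

To return from nodes to points, we take limits. For $a\in S^*$, let
$$X_a=\mathcal P(\mathcal T_a)\cap\mathcal C_{\gamma,n-1}(\bar c,a).$$
Consider the ultrafilters on $\mathcal T_a$ that contain, for each $t\in\mathcal T_a$, the set of refinements of $t$ in $\mathcal T_a$. Their traces on $X_a$ form a nonempty closed $OD(\bar c,a)$ subset of $2^{X_a}$. By $(*)_{\gamma,n-1}$ applied with $(\bar c,a)$, one of these traces is in $OD(\bar c,a)$. Let $W_a$ be the first one. The map $a\mapsto W_a$ is in $OD(\bar c)$. For a function $\mathcal T_a\to 2$ whose fibers lie in $X_a$, its limit along $W_a$ is the value whose fiber belongs to $W_a$.

Given $(\lambda,\bar a)\in X$, let $b_1\lhd\dots\lhd b_r$ be the distinct members of $\bar a$, so that $r\le n$. Let $\bar a[\bar t]$ be the result of replacing each $b_j$ in $\bar a$ by $t_j$. Define
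$$v^*(\lambda,\bar a)=\lim_{t_1\to W_{b_1}}\cdots\lim_{t_r\to W_{b_r}}w(\lambda,\bar a[\bar t]).$$
To see that these limits are defined, work from the inside out. With $t_1,\dots,t_{j-1}$ fixed, the function of $t_j$ whose limit is taken is ordinal definable from $S$, $\bar c$, $b_j$, finitely many points of $S_\gamma$, and $b_{j+1},\dots,b_r$. The last list has at most $n-1$ members, so the fibers of this function lie in $X_{b_j}$. Thus $v^*\in 2^X$ is well defined, and it is in $OD(\bar c)$.

*Subclaim 3:* $v^*\in K$.

*Proof:* Otherwise there is a finite $\Delta\subseteq X$ such that no member of $K$ agrees with $v^*$ on $\Delta$. Let $b_1\lhd\dots\lhd b_m$ list the members of $S^*$ occurring in $\Delta$, and let $\bar x$ list the points occurring in its $\Lambda$-coordinates. Write the statement "no member of $K$ takes these values on $\Delta$" as $\varphi(\bar c,\bar x,\bar b)$. Here the finitely many values of $v^*$ on $\Delta$ are written into $\varphi$ as constants. Let $E_0$ and $t_1^0,\dots,t_m^0$ be given by Subclaim 2.

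Choose $t_j\in\mathcal T_{b_j}$ successively for $j=1,\dots,m$. We require that $t_j$ refines $t_j^0$. For each $(\lambda,\bar a)\in\Delta$ in which $b_j$ occurs, we also require that substituting $t_j$ for the outermost remaining limit leaves the value $v^*(\lambda,\bar a)$ unchanged. These are finitely many requirements, and each defines a set in an ultrafilter whose trace is $W_{b_j}$. So the choice is possible. At the end,
$$w(\lambda,\bar a[\bar t])=v^*(\lambda,\bar a)\qquad\text{for all }(\lambda,\bar a)\in\Delta,$$
where now each $b_j$ is replaced by $t_j$ for $j\le m$.

Since $w\in K^*$, there are $v\in K$ and a map $h$, defined at $t_1,\dots,t_m$ and free over some $E\supseteq E_0$, such that $v(\lambda,h(\bar a[\bar t]))=v^*(\lambda,\bar a)$ for all $(\lambda,\bar a)\in\Delta$. Then $v$ witnesses that $\varphi(\bar c,\bar x,h(t_1),\dots,h(t_m))$ fails. This contradicts Subclaim 2.

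We have proved $(*)_{\gamma,n}$, and with it Claim 14. $\square$

We turn to mad families. Call a pair of points $(b_1,b_2)$ *independent over $c$* if $c\prec b_1$, $c\prec b_2$, and every common lower bound of $b_1$ and $b_2$ is $\preceq c$. Such pairs will play the part of the two generics in [HwSh3].

**Claim 15:** Let $c\in S$.

a. If $P_1,P_2$ are nonempty $OD(c)$ subsets of $\{b:c\prec b\}$, then $P_1\times P_2$ contains a pair independent over $c$.

b. Suppose $(b_1,b_2)$ is independent over $c$ and $\varphi(c,b_1,b_2)$ holds. Then there are $OD(c)$ sets $P_1\ni b_1$ and $P_2\ni b_2$ such that $\varphi(c,b_1',b_2')$ holds for every $(b'_1,b'_2)\in P_1\times P_2$ independent over $c$.

**Proof:** a. Pick $b_1\in P_1$ and $b_2\in P_2$. Apply Claim 11(b) to the statement $b_2\in P_2$, with parameters $c$ and $b_2$, obtaining $d$ and $f$. Let $J=f^{-1}[{\downarrow}c]$, and let $F$ be a strong set containing $f[J]\cup\{b_1\}$. Extend $f\restriction J$ to $g$ as in Claim 10(a), with $B$ as there. By Claim 11(a), the point $b_2'=g(f^{-1}(b_2))\in B$ belongs to $P_2$.

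Let $y\preceq b_1,b_2'$, and let $z$ be the least upper bound of $y$ in $F\cup B$. Since $z\preceq b_1$, we have $z\in F$. Since $z\preceq b_2'$, it follows that $z$ is below a member of $f[J]$. Hence $y\preceq c$.

b. Take $d$ and $f$ from Claim 11(b). Let $J_l=f^{-1}[{\downarrow}b_l]$ for $l=1,2$. Then $I_d=J_1\cup J_2$, and by independence $J:=J_1\cap J_2=f^{-1}[{\downarrow}c]$. Put
$$P_l=\{g(f^{-1}(b_l)):g\text{ realizes }d\restriction J_l\text{ and }g\restriction J=f\restriction J\}.$$
This set contains $b_l$. It is in $OD(c)$, because $f\restriction J$ is a finite map into ${\downarrow}c$.

Let $(b_1',b_2')\in P_1\times P_2$ be independent over $c$, with witnesses $g_1,g_2$. By Claim 11(a), it suffices to show that $g=g_1\cup g_2$ realizes $d$.

For $j\in J_l\setminus J$, the point $g_l(j)$ is below $b'_l$ and not below $c$, so it is not below $b'_{3-l}$. Hence $g[J_1\setminus J]$ and $g[J_2\setminus J]$ are disjoint and mutually incomparable, as are the corresponding index sets in $d$. Thus $g$ is an order embedding.

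It remains to check that its range is strong. If $y\preceq c$, then the least upper bound of $y$ in $\operatorname{ran}g_l$ is $\preceq c$. It is therefore the least upper bound of $y$ in $f[J]$, which does not depend on $l$. If $y\not\preceq c$, then $y$ is below at most one of $b'_1,b'_2$. So all its upper bounds in $\operatorname{ran}g$ lie in one of the strong sets $\operatorname{ran}g_l$. $\square$

**Claim 16:** There are no mad families in $N$.

**Proof:** Suppose that $\mathcal A$ is mad in $N$. By $DC$, $N$ contains a sequence $(A_i:i<\omega)$ of distinct members of $\mathcal A$. Choose $c$ such that $\mathcal A$ and this sequence are in $OD(c)$.

Let $H(i,k)$ be the $k$th member of $A_i\setminus\bigcup_{j<i}A_j$. The function $H$ is injective, and it belongs to $L(c)$ by Claim 12. As in [HwSh3], let $U$ consist of the sets in $\mathcal P(\omega)\cap L(c)$ that contain
$$\{H(i,k):i<k,\ i,k\in Z\}$$
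for some $Z\in D_c$. Since $D_c$ is Ramsey in $L(c)$, $U$ is a nonprincipal ultrafilter of $L(c)$. Every member of $U$ has infinite intersection with infinitely many $A_i$, so
$$U\cap\mathcal A=\emptyset.$$

Take a point $b^*$ with $b^*(0)=c$, and let $n_0<n_1<\cdots$ enumerate $m_{b^*}$. The infinite set $X=\{H(n_j,n_{j+1}):j<\omega\}$ belongs to $N$ and is almost contained in every member of $U$. By maximality, some $A\in\mathcal A$ has infinite intersection with $X$, and hence with every member of $U$.

Choose $a\succ c$ with $A\in OD(a)$, and suppose $A$ is the $\zeta$th subset of $\omega$ in $OD(a)$. For $b\in S$, let $\tau(b)$ be the $\zeta$th subset of $\omega$ in $OD(b)$, or $\emptyset$ if there is none. The set
$$O=\{b\succ c:\tau(b)\in\mathcal A\text{ and }\tau(b)\cap Y\text{ is infinite for all }Y\in U\}$$
is in $OD(c)$ and contains $a$. For $P\subseteq O$, let $B_P=\bigcup_{b\in P}\tau(b)$.

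*Subclaim:* If $P\subseteq O$ is nonempty and in $OD(c)$, then $B_P\in U$.

*Proof:* By Claim 12, $B_P\in L(c)$. It meets every member of $U$, and $U$ is an ultrafilter of $L(c)$. This proves the subclaim.

The function $\tau$ is not constant on $O$, since otherwise $B_O\in U\cap\mathcal A$. So for some $n$, both of the $OD(c)$ sets $\{b\in O:n\in\tau(b)\}$ and $\{b\in O:n\notin\tau(b)\}$ are nonempty. By Claim 15(a), there are $b_1,b_2\in O$, independent over $c$, with $\tau(b_1)\ne\tau(b_2)$. Both values lie in $\mathcal A$, so $\tau(b_1)\cap\tau(b_2)\subseteq k$ for some $k<\omega$.

By Claim 15(b), there are nonempty $OD(c)$ sets $P_1,P_2\subseteq O$ such that
$$\tau(b'_1)\cap\tau(b'_2)\subseteq k\quad\text{for all }(b'_1,b'_2)\in P_1\times P_2\text{ independent over }c.$$
By the subclaim, $B_{P_1}\cap B_{P_2}\in U$, so this intersection contains some $k'\ge k$. The sets $P'_l=\{b\in P_l:k'\in\tau(b)\}$ are then nonempty and in $OD(c)$. By Claim 15(a), $P'_1\times P'_2$ contains a pair $(b'_1,b'_2)$ independent over $c$. But $k'\in\tau(b'_1)\cap\tau(b'_2)$, a contradiction. $\square$

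**Theorem 17:** a. $N$ satisfies $ZF+DC+BPI+$"there are no mad families". Hence this theory is equiconsistent with $ZF$.

b. If $\kappa$ is inaccessible in $L$, then in addition $N$ has no injection from $\omega_1$ into $\mathcal P(\omega)$.

**Proof:** a. By Claims 13 and 16, only $BPI$ remains. Let $\mathbb B\in N$ be a nontrivial Boolean algebra, and choose $c$ with $\mathbb B\in OD(c)$. In $V[G]$, the characteristic functions of the prime ideals of $\mathbb B$ form a nonempty closed $OD(c)$ subset of $2^{\mathbb B}$. By Claim 14, some prime ideal is in $OD(c)$. It is a subset of $N$, so it belongs to $N$. For the equiconsistency, take $\kappa=\aleph_1$.

b. We show by induction on $\ell(c)$ that $L(c)$ has fewer than $\kappa$ reals. This is also true of $L(0)=L$. The point $c$ has only countably many predecessors. So by the induction hypothesis there is $\eta<\kappa$ such that $Y_\xi(x)=\omega$ whenever $\xi\ge\eta$ and $x\prec c$ or $x=0$.

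By the proof of Claim 12, each real of $L(c)$ is determined by $c$ and a set $W\in L$ of pairs $(n,d)$. We may discard the diagrams that use levels above $\ell(c)$. We may also replace each ordinal $\xi\ge\eta$ in a promise by $0$, as this does not affect realizations below $c$. The resulting sets $W$ are constructible subsets of a fixed set of size less than $\kappa$ in $L$. By inaccessibility there are fewer than $\kappa$ of them, which completes the induction.

Now let a wellordered set of reals in $N$ be given. Its wellordering is in $OD(c)$ for some $c$, so by Claim 12 all its members lie in $L(c)$. Hence its order type is less than $\kappa$. Every $\alpha<\kappa$ is countable in $N$, since the predecessors of a point of level $\alpha$ have all levels below $\alpha$. So the set is countable in $N$. $\square$

The inaccessible in (b) cannot be avoided. It is well known that under $DC$, the conclusion of (b) makes $\omega_1$ inaccessible in $L$.

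## Open problems

Our construction suggests several further questions. The first asks whether other consequences of a wellordering of the reals can be removed at the same time.

**Question 1:** Is $ZF+DC+BPI$ consistent with having neither a mad family nor a transversal for $E_0$?

The argument for $DC$ uses the fact that each point has only countably many predecessors.

**Question 2:** Is $ZF+DC_{\omega_1}+BPI+$"there are no mad families" consistent?

Finally, one may replace $BPI$ by Sikorski's theorem that complete Boolean algebras are injective, which implies it.

**Question 3:** Does Sikorski's extension theorem imply, over $ZF+DC$, that there is a mad family?
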